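\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\kk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathcal{E}}
\def\cl{\mathrm{cl}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\ct{\operatorname{ct}}
\def\Nm{\operatorname{Nm}}
\def\codeg{\operatorname{codeg}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Cyc{\operatorname{Cyc}}
\def\id{\mathrm{id}}
\def\tfs{\mathrm{TFS}}
\def\stfs{\mathrm{STFS}}
\def\dtfs{\mathrm{DTFS}}
\def\udtfs{\underline{\mathrm{DTFS}}}

\title{Counting states of thin flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

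\begin{abstract}
We determine the dimensions of all state spaces of the topological theory that Khovanov, Qi and Rozansky attach to a recognizable series in two variables. Their exponential generating function is a product over the points in the support of the series. Outside four explicit families, the factor at a point is the exponential of the generating function for connected surfaces, and disjoint unions of connected surfaces give a basis. The four families are computed separately. We also factor the Gram determinants over the Hilbert scheme, find when the Deligne category has no negligible morphisms, and decide in every characteristic when its gligible quotient is semisimple. For closed surfaces we obtain the basis conjectured by Khovanov, Ostrik and Kononov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal construction \cite{BHMV,Kh} turns an evaluation of closed cobordisms into a collection of state spaces. Khovanov, Qi and Rozansky \cite{KQR} carried it out for \emph{thin flat surfaces}, or \emph{tf-surfaces}. These are oriented cobordisms with corners between unions of intervals, with boundary on every component. An evaluation is a series
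\[
Z_\alpha(T_1,T_2)=\sum_{\ell,g\ge0}\alpha_{\ell,g}T_1^\ell T_2^g
\]
over a field $\kk$, where $\alpha_{\ell,g}$ is the value of the connected surface of genus $g$ with $\ell+1$ boundary circles.

By the main results of \cite{KQR}, the state spaces $A_\alpha(n)$ of $n$ intervals are finite-dimensional exactly for \emph{recognizable} series, those of the form $P(T_1,T_2)/Q_1(T_1)Q_2(T_2)$. Such a series amounts to a commutative Frobenius algebra $A$ with trace $\alpha$, generated by a \emph{hole} element $x$ and a \emph{handle} element $y$. The series with $\dim A=k$ form the complement of a divisor in a vector bundle on the Hilbert scheme of $k$ points in the plane. One has $A_\alpha(1)=A$. For the remaining coefficients of
\[
F(z)=\sum_{n\ge0}\dim A_\alpha(n)\,\frac{z^n}{n!}
\]
the results of \cite{KQR} give an upper bound, by the coefficients of $\exp(kz/(1-z))$. The dimensions are singled out there as invariants of $\alpha$ but are not computed.

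Later work concentrated on the semisimple case. For closed surfaces, Khovanov, Ostrik and Kononov \cite{KKO}, building on \cite{KS}, classified the series whose category becomes semisimple modulo negligible morphisms. They related simple poles, constant series and linear series to $S_t$, $\mathfrak{osp}(1|2)$ and $O_t$. For double poles and for polynomials of higher degree they gave computer data, and for polynomials a conjectural basis. Indecomposable objects of the corresponding Deligne categories were classified in \cite{FLP}. Neyra \cite{Ne} extended the semisimplicity classification to open-closed cobordisms in characteristic zero and identified several of the resulting categories.

In this paper we compute $F$ for every recognizable series. It is multiplicative over the local factors of $A$. Let $r_n$ be the rank of the pairing restricted to \emph{connected} surfaces with $n$ intervals; it is the rank of an explicit $n!\times n!$ matrix of monomials in $x$ and $y$. Theorem~\ref{thm_main} says that for local $A$
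\begin{equation}\label{eq_exp}
F(z)=\exp\Big(\sum_{n\ge1}r_n\frac{z^n}{n!}\Big),
\end{equation}
with four families of exceptions, and it gives $F$ for each of them. In one family the exponential is truncated. The others are governed by Catalan numbers and by Brauer's matrix of perfect matchings.

The main difficulty is at points where $x$ and $y$ are both nilpotent. There the pairing is highly degenerate, and surfaces with different sets of components are not orthogonal. In Section~\ref{sec_nil} we assign weights to connected states, using the Euler characteristic filtration together with its orthogonal filtration. The pairing is triangular for these weights because a connected graph has two vertices that do not separate it. Section~\ref{sec_inv} treats the other points.

Section~\ref{sec_hilb} returns to the Hilbert scheme. The divisor of \cite{KQR} is cut out by the Gram determinant for one interval, and we factor the Gram determinant for any number of intervals. Section~\ref{sec_ss} answers the semisimplicity question of \cite{KQR} in every characteristic. In characteristic zero this answer is the thin flat counterpart of Neyra's theorem. Section~\ref{sec_closed} specializes to closed surfaces and proves the basis conjecture of \cite[Section 7]{KKO}.

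Two sequences that occur in the exceptional families have closed formulas in characteristic zero, while in positive characteristic we leave them as ranks of explicit matrices. We do not treat the colored and open-closed variants of \cite[Section 5]{KQR}.

\section{State spaces and connected states}

The field $\kk$ is algebraically closed, of any characteristic. Dimensions of state spaces are ranks of matrices, so they do not change under field extension.

\subsection{Labelled surfaces}

A \emph{datum} $(A,\alpha,x,y)$ consists of a commutative algebra $A$ of finite dimension $k$, a nondegenerate trace $\alpha:A\to\kk$, and elements $x,y\in A$. Recognizable series are the data in which $x,y$ generate $A$, via $\alpha_{\ell,g}=\alpha(x^\ell y^g)$ \cite[Section 3.2]{KQR}. It will be useful to allow arbitrary $x$ and $y$. Nondegeneracy means that $\alpha$ vanishes on no nonzero ideal. When $A$ is local, $\m$ is its maximal ideal.

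Take dual bases $a_i,a^i$ of $A$ and put $\Delta=\sum a_i\otimes a^i$ and $h=\sum a_ia^i$. Then
\[
(a\otimes1)\Delta=(1\otimes a)\Delta,\qquad (\id\otimes\alpha)\big((1\otimes a)\Delta\big)=a,
\]
and $\alpha(ah)$ is the trace of multiplication by $a$. If $A=\kk$, then $\Delta=h=\alpha(1)^{-1}$. If $A$ is local and $k\ge2$, then $\Delta$ is a zero divisor in the local algebra $A\otimes A$, so $\Delta$ and $h$ are nilpotent.

\vspace{0.07in}
{\it States.} We call the horizontal boundary intervals of a surface its \emph{legs}. Let $\sigma$ be a permutation of a nonempty finite set $B$, with $c(\sigma)$ cycles. Let $\Sigma_\sigma$ be the connected genus zero surface with one boundary circle for each cycle, carrying the legs of that cycle in their cyclic order. Thus $\chi(\Sigma_\sigma)=2-c(\sigma)$. A connected tf-surface with legs $B$ is a unique $\Sigma_\sigma$ with some $\ell$ holes and $g$ handles added \cite[Section 2.2]{KQR}. We identify it with the element $x^\ell y^g\Sigma_\sigma$ of the free $A$-module
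\[
P(B)=\bigoplus_\sigma A\,\Sigma_\sigma .
\]
The space of \emph{states} is
\[
V(B)=\bigoplus_\pi V_\pi,\qquad V_\pi=\bigotimes_{C\in\pi}P(C),
\]
where $\pi$ runs over set partitions of $B$ and tensor products are over $\kk$. It is spanned by surfaces whose components carry labels in $A$. Elements of $P(B)$ are \emph{connected} states. Elements of the sum of the other $V_\pi$ are \emph{disconnected} states. We write $n$ for the set $\{1,\dots,n\}$.

\vspace{0.07in}
{\it The pairing.} To pair two labelled surfaces $u\in V_\pi$ and $v\in V_\rho$, glue $u$ to the mirror image of $v$ along the legs. A component of the result with $\ell+1$ boundary circles, genus $g$ and product of labels $a$ has the value $\alpha(ax^\ell y^g)$. The product of these values is $(u,v)$. The components correspond to those of the bipartite graph $G(\pi,\rho)$ whose vertices are the blocks of $\pi$ and of $\rho$, and whose edges are the legs.

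The \emph{state space} $A_\alpha(B)$ is the quotient of $V(B)$ by the kernel of this symmetric form. For a recognizable series it is the state space of \cite{KQR}, since surfaces span $V(B)$ and the two pairings agree. We write $u\equiv v$ for equality in $A_\alpha(B)$. This relation is preserved by disjoint union with any state $u'$, because in a pairing $u'$ can be glued to the opposite state first.

Gluing $\Sigma_\sigma$ to the mirror image of $\Sigma_\tau$ produces $c(\tau^{-1}\sigma)$ boundary circles. The Euler characteristic then gives $(a\Sigma_\sigma,b\Sigma_\tau)=\alpha(ab\,\Gamma_n(\sigma,\tau))$, where
\begin{equation}\label{eq_Gamma}
\Gamma_n(\sigma,\tau)=x^{\ell}y^g,\qquad \ell=c(\tau^{-1}\sigma)-1,\qquad \ell+2g=n-3+c(\sigma)+c(\tau).
\end{equation}
Let $R(B)$ be the kernel of the form restricted to $P(B)$, and put
\[
r_n=\dim P(n)/R(n),\qquad C(z)=\sum_{n\ge1}r_n\frac{z^n}{n!}.
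\]
So $r_n$ is the rank over $\kk$ of the matrix $\Gamma_n$ acting on $A^{n!}$. Note that $R(1)=0$.

\vspace{0.07in}
{\it Free data.} For each $B$ choose a basis of a complement to $R(B)$ in $P(B)$. Call disjoint unions of the chosen states \emph{monomials}. The datum is \emph{free} if, for every such choice and every $B$, the monomials with legs $B$ form a basis of $A_\alpha(B)$. In that case $F=\exp C$. Consider the property
\begin{equation}\tag{D}
\text{every element of $R(B)$ is congruent to a disconnected state.}
\end{equation}

\begin{lemma}\label{lem_span}
If {\rm(D)} holds for all proper nonempty subsets of $B$, then every disconnected state in $V(B)$ is congruent to a combination of disconnected monomials. If {\rm(D)} holds for all sets, then monomials span all state spaces; if also $F=\exp C$, the datum is free.
\end{lemma}

\begin{proof}
By (D), a product with a factor in some $R(C)$ is congruent to a combination of products with more blocks. Downward induction on the number of blocks gives both spanning statements. The number of monomials has exponential generating function $\exp C$.
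\end{proof}

\subsection{Closed surfaces}\label{sub_closed}

A \emph{closed datum} $(A,\beta,y)$ is a commutative Frobenius algebra with trace $\beta$ and an element $y$. Its space of states $V^{\cl}(B)=\bigoplus_\pi A^{\otimes\pi}$ is spanned by labelled surfaces with boundary circles indexed by $B$ and no closed components. A handle multiplies the label by $y$, and a closed component of genus $g$ with label $a$ has the value $\beta(ay^g)$. The definitions above carry over and are marked by the superscript $\cl$. The pairing of connected states with $n$ circles is $\beta(aby^{n-1})$, so $r_n^{\cl}$ is the rank $\rk(y^{n-1})$ of multiplication by $y^{n-1}$ on $A$.

\begin{lemma}\label{lem_closed}
The datum $(A,\beta,y,y^2)$ has the same state spaces and the same series $C$ as the closed datum $(A,\beta,y)$. If the former is free and satisfies {\rm(D)}, so does the latter.
\end{lemma}

\begin{proof}
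For this datum a component with label $a$ has the value $\beta(ay^{b})$, where $b=\ell+2g$ is its first Betti number. If the component is glued from surfaces $\Sigma_{\sigma_i}$, then $b$ is $\sum(c(\sigma_i)-1)$ plus the first Betti number of the gluing graph. Hence $a\Sigma_\sigma\mapsto ay^{c(\sigma)-1}$ defines a surjection $V(B)\to V^{\cl}(B)$ that preserves partitions and pairings. The claims follow from this and Lemma~\ref{lem_span}.
\end{proof}

\subsection{The dimension formula}

Let $\kappa_n$ be the rank over $\kk$ of the matrix, indexed by set partitions of $n$, whose $(\pi,\rho)$ entry is $1$ if $G(\pi,\rho)$ is a forest and $0$ otherwise. For $\delta\in\kk$ let $o_\delta(m)$ be the rank of Brauer's matrix. It is indexed by perfect matchings of $2m$ points, and its entries are $\delta^j$, where $j$ is the number of loops formed by two matchings. Put
\[
K(z)=\sum_{n\ge0}\kappa_n\frac{z^n}{n!},\qquad O_\delta(z)=\sum_{m\ge0}o_\delta(m)\frac{z^{2m}}{(2m)!},\qquad L=-\log(1-z).
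\]
In characteristic zero both sequences are known. First, $\kappa_n$ is the Catalan number $\frac1{n+1}\binom{2n}{n}$ \cite[Section 5]{KKO}. Second, write $f^\lambda$ for the dimension of the irreducible representation $\lambda$ of a symmetric group. Then $o_\delta(m)=\sum f^{2\lambda}$, summed over the $\lambda\vdash m$ with $\delta+2j-i-1\ne0$ for every box of $\lambda$ in row $i$ and column $j$ \cite{HW,ZJ}.

\begin{theorem}\label{thm_main}
The series $F$ of a datum is the product of the series of its local factors. A datum with local $A$ is free, so that $F=\exp C$, outside the following four families.
\begin{enumerate}
\item[(a)] $k=1$, $y\neq0$, and $\alpha(y)=tx$ for an integer $t\ge1$. For the least such $t$,
\[F=\sum_{m=0}^tC(z)^m/m!.\]
\item[(b)] $k=1$ and $y=0$. Then $F=K(z)$ if $x=0$, and $F=K(L)$ if $x\ne0$.
\item[(c)] $k\ge2$, $y=0$ and $x\m=0$. Then $F=e^{kz}O_\delta(z)$ with $\delta=\alpha(x)-k$.
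\item[(d)] $k\ge2$, $x$ is invertible and $y\m=0$. Then $F=(1-z)^{-k}O_\delta(L)$ with $\delta=\alpha(x^{-1}y)-k$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sub_summary}. Among recognizable series, family (c) consists of the series $a+bT_1$ with $b\neq0$.

\vspace{0.07in}
{\it The connected ranks.} Let $A$ be local. If $x$ and $y$ are nilpotent, then $\Gamma_n=0$ for large $n$ by (\ref{eq_Gamma}), so $C$ is a polynomial. If $x$ is invertible and $y$ is nilpotent, Proposition~\ref{prop_hole} will give
\[
r_n=\sum_{\sigma\in S_n}\rk\big(y^{c(\sigma)-1}\big).
\]
If $y=s^2$ is invertible, put $N=x/s$. Then
\begin{equation}\label{eq_N}
\Gamma_n(\sigma,\tau)=s^{n-3+c(\sigma)+c(\tau)}N^{c(\tau^{-1}\sigma)-1}.
\end{equation}
By Jucys' theorem \cite{J}, in characteristic zero $\sum_\sigma N^{c(\sigma)-1}\sigma$ acts on the representation $\lambda$ by $\prod'(N+\ct\square)$. Here $\ct$ is the content, and the product is over the boxes of $\lambda$ other than the corner box $(1,1)$. So in characteristic zero
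\[
r_n=\sum_{\lambda\vdash n}(f^\lambda)^2\,\rk\Big({\prod}'(x+s\ct\square)\Big).
\]

\emph{Example:} For $Z_\alpha=T_2$ we have $A=\kk[y]/(y^2)$ and $x=0$. Formula (\ref{eq_Gamma}) gives $r_1=r_2=r_3=2$ and $r_n=0$ for $n\ge4$. Hence $F=\exp(2z+z^2+z^3/3)$, and the dimensions are $1,2,6,22,92,\dots$

\section{Nilpotent holes and handles}\label{sec_nil}

In this section $A$ is local and
\begin{equation}\label{eq_hyp}
x,y\in\m,\qquad\text{and}\qquad y\ne0\ \text{ or }\ x\m\neq0.
\end{equation}

\subsection{Degrees and weights}

Put $A_j=\sum_{i+2g\ge j}y^g\m^i$. This is a finite multiplicative filtration by ideals, with $A_0=A$, $A_1=\m$ and $y\in A_2$. By (\ref{eq_hyp}), $A_2\ne0$. For $d\in\frac12\Z$ let $P(B)^{\ge d}$ be the span of the states
\[
a\Sigma_\sigma\quad\text{with}\quad a\in A_j,\quad j+\tfrac12|B|-\chi(\Sigma_\sigma)\ge d.
\]
The \emph{degree} $\deg p$ of a nonzero connected state is the largest $d$ with $p\in P(B)^{\ge d}$. Always $\deg p\ge\frac12|B|-1$. For $p\notin R(B)$, let $\codeg p$ be the largest degree of a connected state that pairs nontrivially with $p$, and set
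\[
w(p)=\codeg p-\deg p,\qquad \omega(p)=\codeg p+\deg p.
\]
We call $w(p)$ the \emph{weight} of $p$.

\begin{lemma}\label{lem_low}
If $\deg p\le0$, then $p\notin R(B)$ and $\omega(p)>0$.
\end{lemma}

\begin{proof}
There are two cases. In the first, $|B|=1$ and $p$ is a disk with an invertible label, of degree $-\frac12$. It pairs nontrivially with a disk labelled by an element of the nonzero ideal $A_2$, and that disk has degree at least $\frac32$.

In the second, $|B|=2$ and $p=a\Sigma_{(12)}+b\Sigma_{\id}$ with $a$ invertible, of degree $0$. The states of positive degree form $\m\Sigma_{(12)}+A\Sigma_{\id}$, and
\[
(p,c\Sigma_{\id})=\alpha\big(cy(a+bx)\big),\qquad (p,c\Sigma_{(12)})=\alpha\big(c(ax+by)\big).
\]
If $y\ne0$, the first pairing is nonzero for some $c\in A$. If $y=0$, then $x\m\ne0$ and the second is nonzero for some $c\in\m$.
\end{proof}

\begin{lemma}\label{lem_dual}
There are families of states $\{e\}$ and $\{e^*\}$ in $P(B)$ that descend to dual bases of $P(B)/R(B)$ and satisfy
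\[
w(e^*)=-w(e),\qquad\omega(e^*)=\omega(e)>0.
\]
\end{lemma}

\begin{proof}
Let $M=P(B)/R(B)$, with the image filtration $M^{\ge d}$. Two finite filtrations of a vector space have a common adapted basis. So we can choose a basis of $M$ such that each $M^{\ge d}$ and each $(M^{\ge d})^\perp$ is spanned by a part of it.

For a basis vector $e$, let $d$ be maximal with $e\in M^{\ge d}$, and let $c$ be minimal with $e\perp M^{>c}$. The dual vector $e^*$ is orthogonal to each subspace of the two filtrations that does not contain $e$. Thus it is orthogonal to $M^{>d}$ and to $(M^{\ge c})^\perp$, and in particular it lies in $M^{\ge c}$. Lift $e$ to $P(B)^{\ge d}$ and $e^*$ to $P(B)^{\ge c}$. Since $(e,e^*)=1$,
\[
c\le\deg e^*\le\codeg e\le c,\qquad d\le\deg e\le\codeg e^*\le d.
\]
Hence $w(e)=c-d=-w(e^*)$ and $\omega(e)=\omega(e^*)=c+d$. If $c+d\le0$, then one of $e,e^*$ has degree at most $0$, which contradicts Lemma~\ref{lem_low}.
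\end{proof}

\begin{lemma}\label{lem_cut}
Let $p_1,\dots,p_r$ be connected states placed at the vertices of a connected component of $G(\pi,\rho)$, and suppose this component has a nonzero value. Put $T=\sum\deg p_j$. If the component stays connected when the vertex $i$ is deleted, then $\omega(p_i)\ge T$.
\end{lemma}

\begin{proof}
Glue together the states other than $p_i$. The result is the mirror image of a connected state $q$ with the same legs as $p_i$, and $(p_i,q)\neq0$. The quantity $\frac12\#\{\text{legs}\}-\chi$ is additive under gluing. A hole lowers $\chi$ by $1$ and contributes a factor $x\in A_1$. A handle lowers $\chi$ by $2$ and contributes a factor $y\in A_2$. Therefore $\codeg p_i\ge\deg q\ge T-\deg p_i$.
\end{proof}

\subsection{Triangularity and relations}

Fix families as in Lemma~\ref{lem_dual} for all sets of legs. Let $\E$ be the set of monomials $u=\bigotimes_Ce_C$ with legs $B$, and write $u^*=\bigotimes_Ce_C^*$. The weight of a product is the sum of the weights of its factors, so $w(u^*)=-w(u)$.

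\begin{lemma}\label{lem_tri}
Let $u,v\in\E$. Then $(u,u^*)=1$. If $u\ne v$ and $(u,v^*)\ne0$, then $w(u)>w(v)$.
\end{lemma}

\begin{proof}
Let $u\in V_\pi$ and $v\in V_\rho$. If $\pi=\rho$, then $(u,v^*)=\delta_{uv}$ by duality. Suppose that $\pi\ne\rho$ and $(u,v^*)\ne0$. Consider a component of $G(\pi,\rho)$, carrying the factors $p_1,\dots,p_r$ of $u$ and $v^*$; here $r\ge2$. Two leaves of a spanning tree, say the vertices $1$ and $2$, do not separate it. By Lemma~\ref{lem_cut},
\[
\sum_{i=1}^rw(p_i)=\sum_{i=1}^r\omega(p_i)-2T\ \ge\ \sum_{i=3}^r\omega(p_i).
\]
The right side is zero for $r=2$ and positive for $r\ge3$. Some component has $r\ge3$, since $\pi\ne\rho$. Summing over the components gives $w(u)+w(v^*)>0$.
\end{proof}

\begin{lemma}\label{lem_star}
Let $q\in P(B)$, and let $u$ be a disconnected monomial in $\E$ or in $\E^*=\{v^*:v\in\E\}$. If $(q,u)\ne0$, then $w(u)\ge2\deg q$.
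\end{lemma}

\begin{proof}
Let $p_1,\dots,p_s$ be the factors of $u$, with $s\ge2$, and put $T=\deg q+\sum\deg p_i$. Every $p_i$ is adjacent to $q$, so none of them separates the graph. Lemma~\ref{lem_cut} and positivity of $\omega$ give $\sum\omega(p_i)\ge2T$. Hence $w(u)=\sum\omega(p_i)-2(T-\deg q)\ge2\deg q$.
\end{proof}

\begin{prop}\label{prop_nil}
A local datum satisfying {\rm(\ref{eq_hyp})} is free and has property {\rm(D)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_tri}, the matrix $\big((u,v^*)\big)_{u,v\in\E}$ is unitriangular when $\E$ is ordered by weight. So $\E$ is linearly independent in $A_\alpha(B)$. By Lemma~\ref{lem_span} it remains to prove (D), and we use induction on $|B|$.

Let $0\neq p\in R(B)$. Then $|B|\ge2$, and $\deg p>0$ by Lemma~\ref{lem_low}. Let $0\ne q\in P(B)$, so that $\deg q\ge0$. The submatrix indexed by disconnected monomials is also unitriangular. Hence there are unique combinations
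\[
p'=\sum_u\lambda_uu,\qquad q'=\sum_v\mu_vv^*,
\]
over disconnected $u,v\in\E$, such that $p-p'$ is orthogonal to all disconnected $v^*$ and $q-q'$ is orthogonal to all disconnected $u$. By the induction hypothesis and Lemma~\ref{lem_span}, applied to the starred families, $p-p'$ is orthogonal to every disconnected state.

Let $u$ have the largest weight among the monomials with $\lambda_u\ne0$. Lemma~\ref{lem_tri} gives $(p,u^*)=(p',u^*)=\lambda_u\neq0$. So $-w(u)\ge2\deg p>0$ by Lemma~\ref{lem_star}. Similarly, let $v$ have the smallest weight among the monomials with $\mu_v\ne0$. Then $(v,q)=(v,q')=\mu_v\ne0$, so $w(v)\ge2\deg q\ge0$.

Thus every $u$ occurring in $p'$ has smaller weight than every $v$ occurring in $q'$. By Lemma~\ref{lem_tri}, $(p',q')=0$. It follows that
\[
(p-p',q)=(p,q)-(p',q')=0 .
\]
Since $p'$ does not depend on $q$, the state $p-p'$ is orthogonal to all connected states as well. Therefore $p\equiv p'$.
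\end{proof}

\section{Invertible holes or handles}\label{sec_inv}

\subsection{An invertible handle}

Let $y$ be invertible; $A$ need not be local. We orthogonalize by M\"obius inversion on the lattice of set partitions. This is the standard device for $\mathrm{Rep}(S_t)$ and for interpolated wreath products \cite{D,Kn,Mo,FHH}, and we adapt it to non-reduced $A$.

Define the \emph{merger} of $a\Sigma_\sigma$ and $b\Sigma_\tau$, on disjoint sets of legs, to be $y^{-1}ab\,\Sigma_{\sigma\sqcup\tau}$. This is their connected sum, with the label $y^{-1}$ on the connecting tube. For $u\in V_\pi$ and a coarser partition $\rho\ge\pi$, let $u^\rho\in V_\rho$ be obtained by merging the factors inside each block of $\rho$. With $\mu$ the M\"obius function, put
\[
\hat u=\sum_{\rho\ge\pi}\mu(\pi,\rho)\,u^\rho .
\]
The map $u\mapsto\hat u$ is a unitriangular automorphism of $V(B)$. Let $\theta=(xy^{-1}\otimes1)\Delta$, and let $\theta_{ij}\in A^{\otimes m}$ be $\theta$ placed in positions $i$ and $j$. Set
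\[
U_m=\prod_{j=2}^m\Big(1-\sum_{i<j}\theta_{ij}\Big)\in A^{\otimes m}.
\]
If $\pi$ has $m$ blocks, numbered in any way, then $A^{\otimes m}$ acts on $V_\pi$.

\begin{prop}\label{prop_orth}
Let $u\in V_\pi$ and $v\in V_{\pi'}$. Then $(\hat u,\hat v)=0$ if $\pi\neq\pi'$, and $(\hat u,\hat v)=(U_{|\pi|}u,v)$ if $\pi=\pi'$.
\end{prop}

\begin{proof}
We may take $u$ and $v$ to be labelled surfaces. The components of their gluing are indexed by the blocks $D$ of $\pi\vee\pi'$. Let $f_D=ax^\ell y^g\in A$ be the element whose trace is the value of $D$. Passing to $u^\rho$ and $v^{\rho'}$ attaches tubes labelled $y^{-1}$. A tube with both ends on one component adds a handle, which cancels its label. A tube joining two components with elements $f,f'$ gives a component with the element $xy^{-1}ff'$. Therefore $(u^\rho,v^{\rho'})=\phi(\rho\vee\rho')$, where for $\nu\ge\pi\vee\pi'$
\[
\phi(\nu)=\prod_{E\in\nu}\alpha\Big((xy^{-1})^{s(E)-1}\prod_{D\subset E}f_D\Big)
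\]
and $s(E)$ is the number of blocks $D$ inside $E$. Define $\psi$ by $\phi(\nu)=\sum_{\xi\ge\nu}\psi(\xi)$. Then
\[
(\hat u,\hat v)=\sum_{\xi\ge\pi\vee\pi'}\psi(\xi)\sum_{\pi\le\rho\le\xi}\mu(\pi,\rho)\sum_{\pi'\le\rho'\le\xi}\mu(\pi',\rho').
\]
This is $0$ for $\pi\neq\pi'$. For $\pi=\pi'$ it equals $\psi(\pi)=\sum_{\nu\ge\pi}\mu(\pi,\nu)\phi(\nu)$.

Now expand $U_m$, with $m=|\pi|$. Its terms are indexed by the forests on $\{1,\dots,m\}$ in which each $j$ has either no parent or a parent $i<j$, with a factor $-\theta_{ij}$ for each edge. Removing leaves one at a time, by $(\id\otimes\alpha)((1\otimes f)\theta)=xy^{-1}f$, we see that a forest contributes $(-1)^{m-|\nu|}\phi(\nu)$ to $(U_mu,v)$. Here $\nu$ is the partition given by its trees. There are $\prod_E(s(E)-1)!$ forests with a given $\nu$, and $\mu(\pi,\nu)=(-1)^{m-|\nu|}\prod_E(s(E)-1)!$. Hence $(U_mu,v)=\psi(\pi)$.
\end{proof}

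\begin{cor}\label{cor_handle}
Theorem~\ref{thm_main} holds for local data with invertible $y$.
\end{cor}

\begin{proof}
If $k\ge2$, then $\theta$ is nilpotent and $U_m$ is invertible. If $k=1$, then $U_m=\prod_{j=1}^{m-1}(1-jx/\alpha(y))$ is a scalar. It vanishes exactly when the datum is in family (a) and $m>t$. The form on $V_\pi$ is the tensor product of the forms on the $P(C)$. So the orthogonal summand indexed by $\pi$ has rank $\prod_{C\in\pi}r_{|C|}$ if $U_{|\pi|}$ is invertible, and rank $0$ if $U_{|\pi|}=0$. This gives the formulas for $F$. For $p\in R(B)$ we have $\hat p=p$, so $p\equiv0$ by Proposition~\ref{prop_orth}. Thus (D) holds, and Lemma~\ref{lem_span} gives freeness outside family (a).
\end{proof}

\subsection{An invertible hole}

Now let $x$ be invertible and $y$ nilpotent. Consider the closed datum $(A,\beta,y)$ with $\beta(a)=\alpha(x^{-1}a)$. Removing a collar of each boundary circle that carries legs gives an identification
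\begin{equation}\label{eq_sectors}
V(B)=\bigoplus_\sigma V^{\cl}(\Cyc\sigma).
\end{equation}
Here $\sigma$ runs over permutations of $B$, and $\Cyc\sigma$ is its set of cycles. Connected states correspond to connected states. This decomposition is modelled on the twisted sectors of Lehn and Sorger \cite{LS}. Let $(\ ,\ )^{\cl}$ be the orthogonal direct sum of the forms on the right side.

\begin{prop}\label{prop_hole}
The forms $(\ ,\ )$ and $(\ ,\ )^{\cl}$ have the same kernel on $V(B)$, and the same kernel on $P(B)$. Consequently
\[
F(z)=F^{\cl}(L),\qquad C(z)=C^{\cl}(L).
\]
If the closed datum is free and satisfies {\rm(D)}, then $(A,\alpha,x,y)$ is free.
\end{prop}

\begin{proof}
Since $\alpha(ax^\ell y^g)=\beta(ax^{\ell+1}y^g)$, a surface is evaluated by capping each boundary circle with a disk labelled $x$ and applying $\beta$. Glue the collars for $\sigma$ to the mirrored collars for $\tau$ along the legs, and cap the side boundary circles in this way. The result is a labelled cobordism $\Phi_{\tau\sigma}$ from the circles $\Cyc\sigma$ to the circles $\Cyc\tau$. These cobordisms define an operator $\Phi$ on (\ref{eq_sectors}) with
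\[
(u,v)=(u,\Phi v)^{\cl}.
\]
Each component of $\Phi_{\tau\sigma}$ has both incoming and outgoing circles. So $\Phi$ creates no closed components, and it preserves $P(B)$.

The cobordism $\Phi_{\sigma\sigma}$ is a union of cylinders labelled by powers of $x$. Hence the diagonal part $\Phi_0$ of $\Phi$ is invertible. For $\tau\ne\sigma$ we have $\chi(\Phi_{\tau\sigma})=c(\tau^{-1}\sigma)-|B|<0$. A high power of $\Phi_0^{-1}(\Phi-\Phi_0)$ therefore produces only surfaces with at most $|B|$ boundary circles, no closed components, and very negative Euler characteristic. Such a surface has a component of large genus, and it is zero because $y$ is nilpotent. So $\Phi$ is invertible on $V(B)$ and on $P(B)$, and the kernels agree.

It follows that $\dim A_\alpha(n)$ is the sum over $\sigma\in S_n$ of the dimensions of the closed state spaces of $c(\sigma)$ circles, and likewise $r_n=\sum_\sigma r^{\cl}_{c(\sigma)}$. Permutations with $m$ cycles have exponential generating function $L^m/m!$, which gives the two formulas. Equality of the kernels also transfers (D), and Lemma~\ref{lem_span} applies.
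\end{proof}

\subsection{Summary of the cases}\label{sub_summary}

One more computation is needed. For $A=\kk[y]/(y^2)$ it is in \cite[Section 7.1]{KKO}, and we use the same construction.

\begin{lemma}\label{lem_brauer}
Let $(A,\beta,y)$ be a local closed datum with $y\in\m$ and $y\m=0$. If $k=1$, then $F^{\cl}=K(z)$. If $k\ge2$, then $F^{\cl}=e^{kz}O_\delta(z)$ with $\delta=\beta(y)-k$.
\end{lemma}

\begin{proof}
For $k=1$ we have $y=0$. The pairing of $\pi$ and $\rho$ is $\beta(1)^{|\pi|+|\rho|-n}$ if $G(\pi,\rho)$ is a forest, and $0$ otherwise. Rescaling rows and columns shows that the rank is $\kappa_n$.

Let $k\ge2$. The socle of $A$ is spanned by an element $s\in\m$ with $\beta(s)=1$, and $y=\beta(y)s$, $h=ks$. Let $X$ be the self-dual generator, of dimension $\delta$, of the additive Brauer category. Make $\mathcal A=(A\otimes\one)\oplus X$ into a commutative Frobenius algebra as follows. The ideal $\m$ kills $X$, the product on $X$ is its pairing times $s$, and the trace is $\beta$ on $A$ and zero on $X$. The handle element of $\mathcal A$ is $h+\delta s=y$.

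The associated two-dimensional TQFT gives a map $V^{\cl}(n)\to\Hom(\one,\mathcal A^{\otimes n})$ that preserves pairings. The target is spanned by products of elements of $A$ and copairings of $X$. The copairing of $X$ is the image of the tube minus $\Delta$, so the map is surjective. The target is an orthogonal sum, over subsets $I$ of $n$, of the spaces $A^{\otimes(n-|I|)}\otimes\Hom(\one,X^{\otimes I})$. The form is nondegenerate on the first factor. The second factor is zero for odd $|I|$ and carries Brauer's matrix for even $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If $A=A'\times A''$, then $P=P'\oplus P''$, and a component with labels from both factors has the value zero. So $V(n)$ is the orthogonal sum of the spaces $V'(I)\otimes V''(n\setminus I)$, and $F=F'F''$. This is the analogue of \cite[Section 2.4]{KKO}.

Let $A$ be local. Corollary~\ref{cor_handle} covers invertible $y$, so let $y\in\m$.

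Suppose $x\in\m$. If (\ref{eq_hyp}) holds, apply Proposition~\ref{prop_nil}. Otherwise $x\m=0$ and $y=0=x^2$. Lemmas~\ref{lem_closed} and~\ref{lem_brauer}, for the closed datum $(A,\alpha,x)$, then give (c) and the first half of (b).

Suppose $x$ is invertible, and pass to the closed datum $(A,\beta,y)$ of Proposition~\ref{prop_hole}. If $y\m\neq0$, then $(A,\beta,y,y^2)$ satisfies (\ref{eq_hyp}). Proposition~\ref{prop_nil}, Lemma~\ref{lem_closed} and Proposition~\ref{prop_hole} show that our datum is free. If $y\m=0$, Lemma~\ref{lem_brauer} gives (d) and the second half of (b).
\end{proof}

\section{Hilbert scheme and Gram determinants}\label{sec_hilb}

Let $\alpha$ be a recognizable series. By \cite[Sections 3.2, 3.3]{KQR}, $V(n+m)$ is the space of morphisms from $m$ to $n$ in the skein category $\stfs_\alpha$. The kernel of the form consists of the negligible morphisms, and the quotient by them is the gligible quotient $\tfs_\alpha$. Additive Karoubi closures of these two categories are denoted $\dtfs_\alpha$ and $\udtfs_\alpha$.

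Fix a basis of $A$. Let $\mathcal G_n$ be the Gram determinant of $V(n)$ in the induced basis, and let $H=\mathcal G_1$. Over $\mathbb C$, the recognizable series with $\dim A=k$ form the complement of the divisor $H=0$ in the dual tautological bundle on $\mathrm{Hilb}^k(\mathbb C^2)$ \cite[Section 4]{KQR}. Write $\Nm(a)$ for the determinant of multiplication by $a$ on $A$. Let $e(m,j)$ be the number of maps $\{1,\dots,m\}\to\{1,\dots,k\}$ that take the value $1$ more than $j$ times, and put $\pi!=\prod_{C\in\pi}|C|!$.

\begin{prop}\label{prop_det}
If $y$ is invertible, then
\[
\mathcal G_n=\prod_\pi\Bigg[\prod_{j=1}^{|\pi|-1}\Nm\big(1-jxy^{-1}h\big)^{e(|\pi|,j)\,\pi!}\ \prod_{C\in\pi}\Big(H^{|C|!}\,\Nm(\det\Gamma_{|C|})\Big)^{k^{|\pi|-1}\pi!/|C|!}\Bigg],
\]
where $\pi$ runs over set partitions of $n$. Moreover, in $\Z[x,y]$,
\[
\det\Gamma_n=y^{\sum_\sigma(c(\sigma)-1)}\prod_{\lambda\vdash n}{\prod}'\big(x+\sqrt y\,\ct\square\big)^{(f^\lambda)^2}.
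\]
\end{prop}

\begin{proof}
The second formula follows from (\ref{eq_N}) and Jucys' theorem. For the first, use Proposition~\ref{prop_orth}. The form on $P(C)$ has determinant $H^{|C|!}\Nm(\det\Gamma_{|C|})$, and $V_\pi$ is free of rank $\pi!$ over $A^{\otimes m}$, where $m=|\pi|$. It remains to find the norm of $U_m$.

List the points of $\operatorname{Spec}A$ with multiplicities, so that there are $k$ entries. The norm is the product of the values of $U_m$ over all $m$-tuples of entries. The element $\theta$ vanishes at a pair of points unless both are the same reduced point $q$, and then its value is $(xy^{-1}h)(q)$. So a reduced point that occurs $i$ times in a tuple contributes $\prod_{j<i}(1-jxy^{-1}h)(q)$. Since $h$ vanishes at non-reduced points, the norm is $\prod_j\Nm(1-jxy^{-1}h)^{e(m,j)}$.
\end{proof}

Transposition of partitions pairs opposite contents. Hence $\mathcal G_n$ is a monomial in $H$ and the norms of the elements
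\begin{equation}\label{eq_factors}
x,\qquad y,\qquad x^2-i^2y,\qquad y-ixh\qquad(i\ge1),
\end{equation}
with $i<n$. The locus where $y$ is invertible is dense, as one sees by translating $y$. So this determines $\mathcal G_n$ on the whole space of recognizable series.

\begin{cor}\label{cor_nondeg}
The category $\dtfs_\alpha$ has no nonzero negligible morphisms, equivalently $F=\exp(kz/(1-z))$, if and only if all elements {\rm(\ref{eq_factors})} are invertible in $A$.
\end{cor}

\begin{proof}
For invertible $y$ this follows from Proposition~\ref{prop_det}, since each of $x$, $x^2-i^2y$, $y-ixh$ occurs in $\mathcal G_n$ with positive exponent for large $n$. Otherwise pass to a local factor with $y\in\m$, and let $k$ be its dimension. We show that its form is degenerate. If the factor is free, this holds on $V(2)$, because $\det\Gamma_2=y(x^2-y)$ is not invertible. In families (c) and (d), $\dim A_\alpha(2)\le k^2+k+1<k^2+2k=\dim V(2)$. In family (b) the form on $V(4)$ is degenerate, because $\kappa_4\le14$ while a four-element set has $15$ partitions.
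\end{proof}

\section{Semisimplicity}\label{sec_ss}

The next argument follows the trace method of \cite[Section 3]{KKO} and \cite{Ne}. The new part is the condition in positive characteristic.

\begin{prop}\label{prop_ss}
Let $\alpha$ be recognizable. The category $\udtfs_\alpha$ is semisimple if and only if
\[
Z_\alpha=a+bT_1+\sum_i\frac{c_i}{(1-x_iT_1)(1-y_iT_2)}
\]
with distinct points $(x_i,y_i)$ and $c_ix_iy_i\ne0$, and, when $\operatorname{char}\kk=p>0$, the elements $b$, $t_i=c_iy_i/x_i$ and $N_i=x_i/\sqrt{y_i}$ lie in $\F_p$.
\end{prop}

\begin{proof}
Suppose the category is semisimple. Then nilpotent endomorphisms have trace zero. In characteristic $p$, the identity minus the cyclic permutation of $X^{\otimes p}$ is nilpotent, with trace $(\dim X)^p-\dim X$. So traces of idempotents lie in $\F_p$.

Fix a local factor of $A$ and take all labels in it. The identity strip labelled $f$ has trace $\alpha(fx)$, and it is nilpotent for $f\in\m$. Hence $x\m=0$. Let $b_3$ be the annulus with its two legs on different circles. It satisfies $b_3^2=xb_3$ and $\tr(fb_3)=\alpha(fy)$. If $x\in\m$, every $fb_3$ is nilpotent, so $y=0$. The local series is then $a+bT_1$, and $b=\alpha(x)$ is the trace of an idempotent.

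If $x$ is invertible, then $\m=0$. Put $c=\alpha(1)$. The connected sum $\nu$ of two identity strips satisfies $\nu^2=y\nu$ and $\tr\nu=cx^3\ne0$, so $y\neq0$. Put $s=\sqrt y$, $t=cy/x$ and $N=x/s$. The identity strip and $\nu/y$ are idempotents with the nonzero traces $tN^2$ and $tN^4$. In characteristic $p$ this gives $t,N^2\in\F_p$, which settles $p=2$.

For odd $p$, let $\zeta\in\End(2)$ be the disk whose bottom legs $1,2$ and top legs $1',2'$ lie in the cyclic order $1,1',2,2'$. Following the side boundary and computing $\chi$, we find $\zeta^2=\nu$, $\zeta\nu=\nu\zeta=y\zeta$ and $\tr\zeta=cx^2$. So $\frac12(\nu/y+\zeta/s)$ is an idempotent of trace $\frac12t(N^4+N^3)$, and $N\in\F_p$.

Conversely, let $Z_\alpha$ be as stated. Choose a semisimple symmetric tensor category $\mathcal D$ containing a symmetrically self-dual object $X$ of dimension $b-2$, special commutative Frobenius algebras $\mathcal B_i$ of dimensions $t_i$, and objects $Y_i$ of dimensions $N_i$. In characteristic $p$, vector spaces will do. In characteristic zero, take a product of the quotients of $\mathrm{Rep}(O_{b-2})$, $\mathrm{Rep}(S_{t_i})$ and $\mathrm{Rep}(GL_{N_i})$ by negligible morphisms, which are semisimple \cite{D}.

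Form the algebra $\kk[s]/(s^2)\oplus X$ as in Lemma~\ref{lem_brauer}, with trace $1\mapsto a$, $s\mapsto1$. Its series is $a+bT_1$. Give $Y_i\otimes Y_i^*$ the trace $y_i^{-1/2}\tr$. Then $\mathcal B_i\otimes Y_i\otimes Y_i^*$ evaluates a connected surface to $t_iN_i^{\ell+1}y_i^{-\chi/2}=c_ix_i^\ell y_i^g$. The direct sum of all these algebras is a symmetric Frobenius algebra with series $Z_\alpha$. It defines a symmetric monoidal functor from tf-surfaces to $\mathcal D$ \cite{LP}.

For any direct sum of objects, the image of its endomorphisms under this functor is a finite-dimensional algebra $E$ whose nilpotent elements have trace zero. So the Jacobson radical of $E$ lies in the kernel of the trace form. The quotient of $E$ by that kernel is the endomorphism algebra in $\udtfs_\alpha$, which is therefore semisimple.
\end{proof}

\emph{Remark:} The category $\dtfs_\alpha$ itself is semisimple exactly when the conditions of both Corollary~\ref{cor_nondeg} and Proposition~\ref{prop_ss} hold. In characteristic zero this means that $a=b=0$ and that no $t_i$ and no $\pm N_i$ is a positive integer.

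\section{Modification for closed surfaces}\label{sec_closed}

A rational series $Z(T)=\sum\beta_gT^g$ defines a theory of closed surfaces \cite{Kh,KS,KKO}. It is the closed datum in which $y$ generates $A$ and $\beta(y^g)=\beta_g$. Its local factors correspond to the poles of $Z$ and to its polynomial part.

\begin{cor}\label{cor_closed}
The series $F^{\cl}$ of a rational function $Z(T)$ is the product of the following factors.
\begin{itemize}
\item A pole of order $k\ge2$ contributes $\exp(k(e^z-1))$.
\item A simple pole $c/(1-\gamma T)$ contributes $\sum_{m=0}^t(e^z-1)^m/m!$. Here $t$ is the least positive integer equal to $c\gamma$ in $\kk$, and $t=\infty$ if there is none.
\item A nonzero constant polynomial part contributes $K(z)$. A polynomial part $a+bT$ with $b\ne0$ contributes $e^{2z}O_{b-2}(z)$.
\item A polynomial part of degree $m\ge2$ contributes
\[\exp\Big(\sum_{\ell=1}^{m+1}(m+2-\ell)\frac{z^\ell}{\ell!}\Big).\]
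\end{itemize}
Suppose $Z$ is a polynomial of degree $m\ge2$. Then the state space of $n$ circles has a basis consisting of the surfaces without closed components in which every component, of genus $g$ with $\ell$ boundary circles, satisfies $g+\ell\le m+1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm_main} to the local factors of $(A,\beta,y,y^2)$, and use Lemma~\ref{lem_closed} and $r_\ell=\rk(y^{\ell-1})$. Family (d) does not occur. For a polynomial of degree $m\ge2$ we have $A=\kk[y]/(y^{m+1})$ and $y\m\ne0$, so the closed datum is free by Proposition~\ref{prop_nil} and Lemma~\ref{lem_closed}. The powers $y^g$ with $g+\ell\le m+1$ form a basis of a complement to $R^{\cl}(\ell)$, the annihilator of $y^{\ell-1}$.
\end{proof}

The second and third items are due, in characteristic zero, to \cite{KS,KKO}. The basis is the one conjectured in \cite[Section 7]{KKO}, where some properties of its Gram determinant were established. For $m=2$ the dimensions are $1,3,11,46,213,1073,\dots$ over every field.

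\end{document}
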